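\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb{Z}}

\begin{document}

\title[Congruences for $r$-Fishburn numbers]
{A short proof of the congruences\\ for $r$-Fishburn numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garvan, extending work of Andrews and Sellers, found a family of congruences
and relations mod $p$ for the $r$-Fishburn numbers. We give a short
self-contained proof of his theorem in full. It uses only the recurrence behind
Euler's pentagonal number theorem and the congruence
$(1-q)^p\equiv 1-q^p \pmod p$. Zagier's strange identity, roots of unity and
Bernoulli numbers are not needed.
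\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Write $(a;q)_n=(1-a)(1-aq)\cdots(1-aq^{n-1})$ and let
$$
F(q)=\sum_{n=0}^\infty (q;q)_n .
$$
If $r$ is a nonzero integer, then the $n$-th term of $F((1-q)^r)$ is divisible
by $q^n$ in $\Z[[q]]$. Hence there are integers $\xi_r(n)$, the $r$-Fishburn
numbers, such that
\begin{equation}
F((1-q)^r)=\sum_{n=0}^\infty \xi_r(n)q^n .
\end{equation}
We put $\xi_r(n)=0$ for $n<0$. Andrews and Sellers \cite{An-Se} discovered that
the ordinary Fishburn numbers $\xi(n)=\xi_1(n)$ satisfy congruences such as
\begin{align*}
\xi(5n+3)\equiv\xi(5n+4)&\equiv0\pmod 5,\\
\xi(7n+6)&\equiv0\pmod 7.
\end{align*}

Garvan \cite{Ga} sharpened their theorem and generalized it. Let $p\ge5$ be
prime, and let $r$, $s$ be integers with $p\nmid r$. Denote by $S^*(p,r,s)$ the
set of $j\in\{0,1,\dots,p-1\}$ for which
\begin{equation}
\label{eq:Sdef}
\begin{gathered}
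j-s\equiv \tfrac12 r\ell(3\ell-1)\pmod p\quad\text{for some $\ell\in\Z$},\\
\text{and}\quad 24(j-s)+r\not\equiv0\pmod p.
\end{gathered}
\end{equation}
Denote by $T^*(p,r,s)$ the set of $m\in\{0,1,\dots,p-1\}$ that exceed all
members of $S^*(p,r,s)$. Our purpose is to give a new proof of the following
result.

\begin{theorem}[Garvan \cite{Ga}]
\label{thm:main}
Let $p\ge5$ be prime, let $r$ be an integer not divisible by $p$, and let
$0\le s\le p-1$. For every $m\in T^*(p,r,s)$ and every $n\ge0$,
\begin{equation}
\label{eq:main}
\sum_{j=0}^s\binom sj(-1)^j\xi_r(pn+m-j)\equiv0\pmod p .
\end{equation}
\end{theorem}

\begin{remark}
Even for $(r,s)=(1,0)$ this goes beyond \cite{An-Se}, because the second
condition in \eqref{eq:Sdef} removes one exceptional residue class. Its removal
gives, for instance, $\xi(23n+m)\equiv0\pmod{23}$ for $18\le m\le22$.
\end{remark}

All earlier proofs of such congruences that we know of rest on Zagier's strange
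identity \cite{Za}. This says that the expansion of $F(q)$ at a root of unity
is the radial asymptotic expansion of
$$
-\frac12\sum_{n=1}^\infty n\left(\frac{12}{n}\right)q^{(n^2-1)/24}.
$$
Andrews and Sellers use it to prove a divisibility property of the
$p$-dissection of the partial sums of $F$. Garvan then evaluates the exceptional
component of this dissection by means of Bernoulli polynomials and generalized
Stirling numbers. Straub \cite{St} builds on both results to reach prime power
moduli, and the divisibility property is strengthened in \cite{Ah-Ki} and
\cite{Ah-Ki-Lo}. Guerzhoy, Kent and Rolen \cite{Gu-Ke-Ro} avoid dissections.
They use the strange identity to express $\xi(N)$ as a linear functional, built
from $L$-values, applied to the polynomial $y\binom{(y^2-1)/24}{N}$. They then
show by a $p$-adic limit argument that the functional preserves congruences.

We replace the strange identity, and the machinery that turns it into
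congruences, by one finite sum. Throughout the paper $r$ is a nonzero integer and
$$
x=(1-q)^r,\qquad \omega(k)=\tfrac12k(3k+1).
$$
Note that $x$ is a unit of $\Z[[q]]$. A congruence mod $(A,B)$ is a congruence
modulo the ideal of $\Z[[q]]$ generated by $A$ and $B$.

\begin{theorem}
\label{thm:finite}
Let $M$ be an odd positive integer, and define the integers
$c_k=\frac12(3M-6k-1)$. Then
$$
F(x)\equiv\sum_{k=0}^{M-1}(-1)^kc_k\,x^{\omega(k)} \mod{(1-x^M,\,q^M)}.
$$
\end{theorem}

\begin{example}
For $M=5$ the theorem reads
$$
F(x)\equiv7-4x^2+x^7+2x^{15}-5x^{26}\equiv 9-5x-3x^2 \mod{(1-x^5,\,q^5)}.
$$
When $r=1$ the right side is $1+q+2q^2$ mod $5$, in agreement with
$$
F(1-q)=1+q+2q^2+5q^3+15q^4+\cdots .
$$
The exceptional class is represented by the term $-5x^{26}$, which vanishes mod
$5$.
\end{example}

\begin{remark}
Several of our ingredients come from earlier work.
\begin{enumerate}
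\item[(i)]
The recurrence \eqref{eq:rec} below and its iteration are Euler's; see
\cite{An}. The same recurrence underlies Zagier's proof of the strange identity.
It also governs the colored Jones polynomial of the trefoil \cite{Hi}, and
Lemma \ref{lem:euler} is an analog of Morton's formula \cite{Mo} for that
polynomial.
\item[(ii)]
Theorem \ref{thm:finite} is an algebraic counterpart of the known finite
formulas for $F$ at a root of unity \cite{Za}. For the passage from colored Jones
polynomials of torus knots to values and expansions at roots of unity, see
\cite{Hi-Ki} and \cite{Ch}. Our observation is that for $M$ a power of $p$, a
formula modulo the \emph{first} power of $1-x^M$ already determines $M$
coefficients of $F(x)$ mod $p$. No higher order expansion is required.
\item[(iii)]
The closest earlier argument is that of \cite{Gu-Ke-Ro}. Our finite sum takes
the place of their functional, and our weight $c_k$ disposes of the exceptional
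class as their factor $y$ does. Our last step \eqref{eq:binom} is the one used in
\cite{An-Se} and \cite{Ga}.
\end{enumerate}
None of these results is assumed in the proofs of Theorems \ref{thm:main} and
\ref{thm:finite}.
\end{remark}

We iterate Euler's recurrence in Section \ref{sec:prelim}, deduce Theorem
\ref{thm:finite} in Section \ref{sec:finite}, and read off Theorem
\ref{thm:main} in Section \ref{sec:main}.

\section{A preliminary result}
\label{sec:prelim}

For $k\ge0$ let
$$
F_k=\sum_{n=0}^\infty x^{kn}(x^{k+1};x)_n ,
$$
so that $F_0=F(x)$. Since $x$ has constant term $1$, the $n$-th term is divisible
by $q^n$, and the series converges in $\Z[[q]]$.

\begin{lemma}
\label{lem:euler}
For every $M\ge1$,
\begin{equation}
\label{eq:euler}
(-1)^{M-1}x^{\omega(M)}(1-x^M)F_M=\sum_{k=-M}^{M-1}(-1)^kx^{\omega(k)} .
\end{equation}
\end{lemma}

\begin{proof}
Fix $k\ge0$ and put $a_n=(x^{k+1};x)_n$. Then
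$$
a_{n+1}-a_n=-x^{k+n+1}a_n,\qquad a_{n+1}=(1-x^{k+1})(x^{k+2};x)_n .
$$
Using these in turn we get
\begin{align}
(1-x^k)F_k&=1+\sum_{n=0}^\infty x^{k(n+1)}(a_{n+1}-a_n)\nonumber\\
&=1-x^{2k+1}\sum_{n=0}^\infty x^{(k+1)n}a_n\nonumber\\
&=1-x^{2k+1}-x^{3k+2}(1-x^{k+1})F_{k+1}.
\label{eq:rec}
\end{align}
Let $E_k=(-1)^kx^{\omega(k)}(1-x^k)F_k$. Since
$$
\omega(k)+2k+1=\omega(-k-1),\qquad \omega(k)+3k+2=\omega(k+1),
$$
multiplying \eqref{eq:rec} by $(-1)^kx^{\omega(k)}$ gives
$$
E_k-E_{k+1}=(-1)^kx^{\omega(k)}+(-1)^{-k-1}x^{\omega(-k-1)} .
$$
Now sum over $0\le k\le M-1$ and use $E_0=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:finite}}
\label{sec:finite}

On the right side of \eqref{eq:euler} we pair the index $k$ with $k-M$, for
$0\le k\le M-1$. The two terms have opposite signs because $M$ is odd, and
$$
\omega(k-M)=\omega(k)+Mc_k .
$$
We may cancel $1-x^M=rMq+\cdots$, a nonzero element of the integral domain
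$\Z[[q]]$. This leaves
\begin{equation}
\label{eq:paired}
x^{\omega(M)}F_M=\sum_{k=0}^{M-1}(-1)^kx^{\omega(k)}\,\frac{1-x^{Mc_k}}{1-x^M}.
\end{equation}

Now reduce mod $(1-x^M,q^M)$, so that $x^{\pm M}\equiv1$. For any integer $c$,
the quotient $(1-y^c)/(1-y)$ lies in $\Z[y,y^{-1}]$ and has the value $c$ at
$y=1$. So the fraction in \eqref{eq:paired} reduces to $c_k$. On the left side,
$x^{\omega(M)}=(x^M)^{(3M+1)/2}\equiv1$ and
$$
F_M\equiv\sum_{n=0}^{M-1}x^{Mn}(x^{M+1};x)_n\equiv\sum_{n=0}^{M-1}(x;x)_n
\equiv F(x).
$$
The theorem is proved. \qed

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

The left side of \eqref{eq:main} is the coefficient of $q^{pn+m}$ in
$(1-q)^sF(x)$. Choose $M=p^a>pn+m$ with $a\ge1$. Since
$x^M\equiv(1-q^M)^r\pmod p$, the ideal $(p,q^M)$ contains $1-x^M$. Thus Theorem
\ref{thm:finite} gives
\begin{equation}
\label{eq:modp}
(1-q)^sF(x)\equiv\sum_{k=0}^{M-1}(-1)^kc_k\,(1-q)^{s+r\omega(k)}\mod{(p,\,q^M)}.
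\end{equation}
It is enough to show that in each summand the coefficient of $q^{pn+m}$ is
divisible by $p$.

\subsection*{Case I} $p\mid 6k+1$. Then $p$ divides $2c_k=3M-(6k+1)$, and the
whole summand vanishes mod $p$.

\subsection*{Case II} $p\nmid 6k+1$. Write $s+r\omega(k)=pt+j$ with $t\in\Z$ and
$0\le j\le p-1$. The first condition in \eqref{eq:Sdef} holds with $\ell=-k$. The
second holds because
$$
24(j-s)+r\equiv r\,(24\,\omega(k)+1)=r(6k+1)^2\not\equiv0\pmod p .
$$
Hence $j\in S^*(p,r,s)$, and so $j<m\le p-1$. Whatever the sign of $t$,
\begin{equation}
\label{eq:binom}
(1-q)^{pt+j}\equiv(1-q^p)^t(1-q)^j\pmod p .
\end{equation}
Every exponent of $q$ on the right is congruent mod $p$ to one of $0,1,\dots,j$,
so $q^{pn+m}$ does not occur. This proves Theorem \ref{thm:main}. \qed

\section{Conclusion}
\label{sec:end}

We end with two comments, neither of which is needed above.

\begin{enumerate}
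\item[(i)]
Theorem \ref{thm:finite} also yields Straub's extension \cite{St} of Theorem
\ref{thm:main} to prime powers. Let $p\ge5$ be prime, $p\nmid r$, $s\in\Z$ and
$m\in T^*(p,r,s)$. Let $d_0+d_1p+\cdots$ be the $p$-adic expansion of $s-r/24$,
and assume that $d_0<m$ or $d_1\ne p-1$. Straub's result is that $p^\lambda$
divides the coefficient of $q^N$ in $(1-q)^sF(x)$ whenever $N=p^\lambda n-p+m$
with $\lambda,n\ge1$.

To see this, take $M=p^a>N$ so large that $p^\lambda$ divides
$\binom Mi=\frac Mi\binom{M-1}{i-1}$ for $1\le i\le N$. Then $1-x^M$ and $q^M$
lie in $(p^\lambda,q^{N+1})$, so the coefficient is congruent mod $p^\lambda$ to
$$
\sum_{k=0}^{M-1}(-1)^{N+k}c_k\binom{e_k}{N},\qquad e_k=s+r\omega(k).
$$
We finish as in \cite{St} and \cite{Gu-Ke-Ro}. By Kummer's theorem, stated in
\cite{St} for all integers $e$, the $p$-adic valuation of $\binom eN$ is the
number of carries when $N$ and $e-N$ are added in base $p$. The lowest $\lambda$
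digits of $N$ are $m,p-1,\dots,p-1$. So there are at least $\lambda$ carries if
the lowest digit of $e$ is less than $m$, and at least $\lambda-1$ if its next
digit is not $p-1$. When $p\nmid6k+1$, the lowest digit of $e_k$ is less than
$m$, as in Case II. When $p\mid6k+1$, we have $p\mid c_k$, and
$e_k=s-r/24+r(6k+1)^2/24$ has lowest digits $d_0,d_1$. In both cases $p^\lambda$
divides $c_k\binom{e_k}{N}$.

\item[(ii)]
From Theorem \ref{thm:main}, Garvan \cite{Ga} derives $\frac12(p+1)$ independent
linear relations mod $p$ among the sequences $\xi_r(pn+j)$, $0\le j\le p-1$. He
conjectures that these span all such relations. We do not address this here, but
\eqref{eq:modp} describes every one of these sequences explicitly mod $p$. Can
it be used to decide the conjecture?
\end{enumerate}

\end{document}
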